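\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{\textbf{Q.E.D.}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\poly}{poly}

\title{Additive relations in irrational powers without o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a real irrational number, and let $A$ lie in an $N$-term arithmetic progression of non-negative reals. Harrison bounded the number of non-trivial additive relations among the $c$-th powers of the elements of $A$. He deduced that these powers have $(1+o_k(1))|A|^k/k!$ distinct $k$-fold sums once $|A|$ exceeds a power of $\log N$. His proof rests on Ax's theorem and on the solution of Wilkie's conjecture by Binyamini, Novikov and Zak.

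We give a short proof of both of his results that uses neither theorem and keeps the same uniformity and effectivity. The only input beyond textbook analysis and algebra is Khovanskii's bound for systems of exponential equations. Cell decomposition and smooth parametrisation are replaced by Taylor's theorem in one variable, applied along the integral curves of a vector field.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $A \subseteq \R_{\geq 0}$ and a real exponent $c$, write $A^{[c]} = \{a^c : a \in A\}$, and write $kA^{[c]}$ for the set of sums of $k$ elements of $A^{[c]}$. Reordering a sum does not change it, so
\begin{align}
\label{trivial}
    |kA^{[c]}| \leq \binom{|A|+k-1}{k} = (1+o_k(1))\frac{|A|^k}{k!}.
\end{align}
The main theorem of Harrison \cite[Theorem 1.1]{Har} says that this bound is asymptotically attained when $c$ is irrational and $A$ is not too sparse in an arithmetic progression.

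\begin{theorem}[Expansion]
\label{expansion}
For every positive integer $k$ one can compute a constant $C_1 > 1$ for which the following is true. If $c \in \R$ is irrational, $A$ lies in an $N$-term arithmetic progression in $\R_{\geq 0}$, and $|A| \geq (\log N)^{C_1}$, then
\begin{align*}
    |kA^{[c]}| = (1+o_k(1))\frac{|A|^k}{k!}
\end{align*}
as $|A| \to \infty$, uniformly in $c$ and in the progression.
\end{theorem}

He obtains it from a more precise counting result \cite[Theorem 1.3]{Har}.

\begin{theorem}[Additive relations]
\label{relations}
For every positive integer $s$ one can compute a constant $C_2 > 0$ for which the following is true. If $1 \leq r \leq s$, $c \in \R$ is irrational, and $A$ lies in an $N$-term arithmetic progression in $\R_{\geq 0}$, then
\begin{align}
\label{relation}
    a_1^c + \dots + a_s^c = b_1^c + \dots + b_r^c
\end{align}
has $O_s(|A|^{\theta}(\log N)^{C_2})$ solutions in $A$ for which $(a_1, \dots, a_s)$ is not a permutation of $(b_1, \dots, b_r)$. Here $\theta = \max(1, \min(r, s-1))$.
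\end{theorem}

The proof in \cite{Har} has two deep ingredients. One is Ax's theorem \cite{Ax}, from which a functional transcendence theorem for algebraic tori is derived. The other is Wilkie's conjecture on the rational points of sets definable in $\R_{\exp}$. Binyamini, Novikov and Zak \cite{BNZ} proved this conjecture using Wilkie's theorem of the complement, cell decomposition with polynomial bounds for sub-Pfaffian sets, and a $C^r$-parametrisation lemma. A later proof by Binyamini, Carmon and Novikov \cite{BCN} goes through complex cells and preparation theorems.

In this paper we prove Theorems \ref{expansion} and \ref{relations} without either ingredient, and without any other point counting theorem. Apart from textbook facts, we quote only Khovanskii's B\'ezout-type bound of 1980, which also underlies \cite{BNZ}. The separate results of \cite{Har} on rational and on well-approximated exponents are not considered here.

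Both theorems will follow from one statement about the equation
\begin{align}
\label{linear}
    f(x) := w_1x_1^c + \dots + w_nx_n^c - v = 0,
\end{align}
where $v, w_1, \dots, w_n$ are arbitrary real numbers. Call a solution $x \in \R_{>0}^n$ \emph{non-degenerate} if $\sum_{i \in I} w_ix_i^c \neq 0$ for every non-empty $I \subseteq \{1, \dots, n\}$.

\begin{theorem}[Non-degenerate solutions]
\label{nondegenerate}
Let $c \in \R$ be irrational and let $\alpha \in \R$. Then \eqref{linear} has $O_n((\log N)^{O_n(1)})$ non-degenerate solutions in $\{\alpha, \alpha+1, \dots, \alpha+N-1\}^n$.
\end{theorem}

The case $w_1 = \dots = w_n = 1$ is \cite[Lemma 4.2]{Har}. Allowing both signs lets us deduce Theorem \ref{relations} in one paragraph, with no induction on $s$ and no separate treatment of $r = s$. The deduction splits a relation into minimal vanishing subsums. This device is standard for unit equations \cite{ESS}, and Hisatsuga, Miyazaki, Pohoata and Yang \cite{HMPY} have combined it with o-minimal counting to study large integer exponents.

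\subsection{Outline of the paper}

Section \ref{preliminaries} introduces the manifolds we work with and states Khovanskii's bound. Section \ref{transcendence} shows that $f$ cannot vanish identically on a positive-dimensional algebraic manifold near a non-degenerate solution. This is the only place where $c$ must be irrational. The argument is to differentiate a shortest linear relation, as is classical in Liouville's theory of elementary functions (compare \cite{Ros}).

Section \ref{approximation} contains the main step, Theorem \ref{subspaces}. Roughly, it says that the values of a bounded map $g$ on an $m$-dimensional manifold lie within $2^{-L}$ of a few linear subspaces of dimension $L^m$. We move each point $p$ along a vector field until some derivative of $g$ reaches one of a short list of dyadic levels. The endpoint $q$ lies on one of a few manifolds of dimension $m-1$, and $g(p)$ is almost a linear combination of $L$ Taylor coefficients of $g$ at $q$. We then apply induction to the map formed by these coefficients.

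Section \ref{proofs} proves the three theorems above. Consider the non-degenerate solutions on an algebraic manifold of dimension $m$. They lie arbitrarily close to a level set of $f^2$, which has dimension $m-1$. Theorem \ref{subspaces} then forces certain integer determinants to vanish, and this places the solutions on a few algebraic manifolds of dimension $m-1$. After $n$ rounds only a few points remain.

The idea of attacking \eqref{relation} by fixing variables, counting points and using functional transcendence is Harrison's. The determinant argument, and the subdivision of a curve according to the sizes of derivatives, are due to Bombieri and Pila \cite{BP}. Pila \cite{Pil} combined them with Khovanskii's bound to obtain polylogarithmic estimates for curves, and the descent through algebraic hypersurfaces follows Pila and Wilkie \cite{PW}. The closest predecessor of Theorem \ref{subspaces} is the parametrisation lemma \cite[Lemma 2]{BNZ}, which builds on work of Yomdin \cite{Yom}. From \cite{BNZ} we take the observations that an exponentially small error is harmless and that repeated differentiation increases degrees only polynomially, as well as the use of the fastest coordinate as a parameter. Our simplification is to ask for subspaces instead of charts. Nothing then needs to be known about how $q$ depends on $p$, so cells, definable choice and estimates for mixed derivatives are all unnecessary.

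\subsection{Further questions}

The proof bears on two questions raised in \cite{Har}.
\begin{enumerate}[(1)]
    \item (Sparser sets) Our argument allows $C_2 = O(s^4)$, as we explain at the end of Section \ref{proofs}. Can the bound in Theorem \ref{nondegenerate} be made independent of $N$? This would remove the density hypothesis from Theorem \ref{expansion}.
    \item (Inequalities) Is there a quantitative form of Lemma \ref{nonvanishing}, under a Diophantine condition on $c$, that would let one count points where $f$ is merely very small?
\end{enumerate}

\subsection{Notation and conventions}

Throughout, $c$ is a real irrational number and $N \geq 2$. When $c < 0$ it is understood that $0 \notin A$. We put $[n] = \{1, \dots, n\}$. Lengths and distances of vectors are measured in the maximum norm $|\cdot|$. Constants implied by $O$ and $\ll$ are effectively computable and depend only on the subscripts shown. In particular, they never depend on $c$ or on the coefficients of any function. For $T \geq 1$, we write $\poly_n(T)$ for a quantity that is $O_n(T^{O_n(1)})$.

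\section{Preliminaries}
\label{preliminaries}

\subsection{Manifolds and level sets}

Fix $n \geq 1$, and let
\begin{align*}
    R = \R[x_1, \dots, x_n, x_1^c, \dots, x_n^c],
\end{align*}
a ring of functions on $\R_{>0}^n$. An element of $R$ has \emph{degree at most $D$} if it is a polynomial of degree at most $D$ in these $2n$ generators. The operators $x_i\,\partial/\partial x_i$ preserve this property. A map $g = (P_1/Q, \dots, P_h/Q)$ has degree at most $D$ if $P_1, \dots, P_h, Q \in R$ all do. Its domain is the set where $Q \neq 0$.

\begin{definition}[Manifolds]
Let $0 \leq m \leq n$, and let $F_1, \dots, F_{n-m} \in R$ have degree at most $D$. Write $Z(F_1, \dots, F_{n-m})$ for the set of points of $\R_{>0}^n$ at which the $F_j$ vanish and their gradients are linearly independent. We call such a set an $m$-manifold of degree at most $D$. We call it algebraic if the $F_j$ lie in $\R[x_1, \dots, x_n]$.
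\end{definition}

By the implicit function theorem, an $m$-manifold is a real-analytic manifold of dimension $m$, possibly empty. The empty list of equations gives the algebraic $n$-manifold $\R_{>0}^n$.

\begin{lemma}[Generic level sets]
\label{sard}
Let $X$ be an $m$-manifold with $m \geq 1$, and let $\phi = P/Q$ be a real-valued function, both of degree at most $D$. For almost every $t \in \R$, the set $X \cap \{\phi = t\}$ is contained in an $(m-1)$-manifold of degree at most $D$.
\end{lemma}
\begin{proof}
By Sard's theorem, almost every $t$ is a regular value of $\phi$ on $X \cap \{Q \neq 0\}$. For such $t$, add $P - tQ$ to the equations of $X$. On the level set its gradient is $Q\nabla\phi$, which is independent of the gradients of the other equations.
\end{proof}

\subsection{Khovanskii's bound}

The following is a special case of Khovanskii's theorem \cite{Kho80}, \cite[\S 3.12, Corollary 5]{Kho91}. A self-contained proof, from Rolle's theorem and B\'ezout's inequality, is given in \cite{LN}.

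\begin{theorem}[Khovanskii]
Let $\ell_1, \dots, \ell_k$ be linear forms on $\R^n$, and let $F_1, \dots, F_n$ be real polynomials of degree at most $D$ in $e^{\ell_1}, \dots, e^{\ell_k}$. Then $F_1 = \dots = F_n = 0$ has at most $2^{k(k-1)/2}D^n(nD+1)^k$ solutions in $\R^n$ at which the Jacobian determinant is non-zero.
\end{theorem}

Substituting $x_i = e^{u_i}$ and taking $k = 2n$, we find that
\begin{align}
\label{points}
    |X| \ll_n D^{3n} \quad \text{for every $0$-manifold $X$ of degree at most $D$.}
\end{align}

\section{Functional transcendence}
\label{transcendence}

Let $K$ be the field of germs at $t = 0$ of real meromorphic functions that are algebraic over $\R(t)$. It is closed under differentiation, and any two of its elements are algebraically dependent over $\R$.

\begin{lemma}[Independence of irrational powers]
\label{independence}
Let $y_1, \dots, y_k \in K$ be analytic and positive at $0$, with $y_i/y_j$ non-constant whenever $i \neq j$. Then $y_1^c, \dots, y_k^c$ are linearly independent over $K$.
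\end{lemma}
\begin{proof}
Suppose not, and pass to a minimal dependent subset. Then $k \geq 2$, and with $z_i = y_i/y_1$ we have
\begin{align*}
    1 = b_2z_2^c + \dots + b_kz_k^c,
\end{align*}
where the $b_i \in K$ are non-zero and $z_2^c, \dots, z_k^c$ are linearly independent over $K$. The derivative of $b_iz_i^c$ is $(b_i' + cb_iz_i'/z_i)z_i^c$, which lies in $Kz_i^c$. Differentiating the relation therefore shows that each $b_iz_i^c$ is constant. Hence $z_2^c \in K$, so $P(z_2, z_2^c) = 0$ for some non-zero real polynomial $P$. As $z_2$ is non-constant, $P(z, z^c) = 0$ for all $z$ in an interval. This is impossible: since $c$ is irrational, the functions $z^{a+bc}$ with $a, b \in \Z$ are eigenfunctions of $z\,d/dz$ with distinct eigenvalues.
\end{proof}

\begin{lemma}[Non-vanishing on algebraic manifolds]
\label{nonvanishing}
Let $V$ be an algebraic $m$-manifold with $m \geq 1$, and let $p \in V$ be a non-degenerate solution of \eqref{linear}. Then $f$ does not vanish identically on any neighbourhood of $p$ in $V$.
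\end{lemma}
\begin{proof}
After renumbering, $x_1, \dots, x_m$ are local coordinates on $V$ at $p$. The equations $x_1 = p_1 + t$ and $x_i = p_i$ for $2 \leq i \leq m$ then define an analytic arc $x(t)$ in $V$ with $x(0) = p$. It solves a system of $n$ polynomial equations over $\R(t)$ with non-zero Jacobian, so its coordinates lie in $K$ \cite[Chapter VIII, \S 5]{Lan}.

Suppose that $f(x(t))$ vanishes identically. Group the germs $1, x_1(t), \dots, x_n(t)$ into classes of constant multiples of one another. By Lemma \ref{independence}, the terms of $f(x(t))$ belonging to each class sum to zero. The class of $x_1(t)$ does not contain $1$, so at $t = 0$ it gives $\sum_{i \in I} w_ip_i^c = 0$ for some non-empty $I$. This contradicts non-degeneracy.
\end{proof}

\section{Approximation by subspaces}
\label{approximation}

We begin with functions of one variable. For an integer $L \geq 1$ and a real number $\lambda \in (1, 2)$, define the set of levels
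\begin{align*}
    \Lambda = \{\pm 2^b\lambda : b \in \Z,\ 0 \leq b \leq 3L^2\}.
\end{align*}

\begin{lemma}[Derivatives that cross no level]
\label{levels}
Let $2^{-L} \leq T \leq 4$, and let $\phi : [0, T] \to [-2, 2]$ be smooth. Suppose that none of $\phi', \dots, \phi^{(L)}$ takes a value in $\Lambda$ on $(0, T)$. Then $|\phi^{(j)}| \leq 2(4/T)^j$ on $[0, T]$ for $0 \leq j \leq L$.
\end{lemma}
\begin{proof}
The case $j = 0$ is given. Let $1 \leq j \leq L$ and put $B = (4/T)^j$. By the bound for $j-1$ and the mean value theorem, $|\phi^{(j)}| \leq B$ at some point of $(0, T)$. Since $1 \leq B \leq 2^{3L^2}$, there is a level $\mu \in \Lambda$ with $B < \mu \leq 2B$. The function $\phi^{(j)}$ cannot cross $\pm\mu$, so $|\phi^{(j)}| \leq 2B$ throughout.
\end{proof}

\begin{theorem}[Approximation by subspaces]
\label{subspaces}
Let $D, h, L$ be positive integers. Let $X$ be an $m$-manifold and let $g = (g_1, \dots, g_h)$ be a map, both of degree at most $D$. Let $S \subseteq X$ be a finite set on which $g$ is defined and $|g| \leq 1$. Then there are $\poly_n(DhL)$ linear subspaces of $\R^h$, each of dimension at most $L^m$, such that every point of $g(S)$ is within $O_n(2^{-L})$ of one of them.
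\end{theorem}
\begin{proof}
We use induction on $m$. If $m = 0$, take the span of each vector $g(p)$ and apply \eqref{points}. Now let $m \geq 1$, and write $X = Z(F_1, \dots, F_{n-m})$ and $g_l = P_l/Q$. We may assume that $\delta x_1, \dots, \delta x_n$ are among the components of $g$ for some $\delta > 0$. Indeed, appending them with $\delta$ small keeps $|g| \leq 1$ on $S$ and replaces $(D, h)$ by $(D+1, h+n)$, and the subspaces can be projected back at the end.

\medskip
\noindent\emph{Step 1: a vector field.}
For each $I \subseteq [n]$ of size $n-m+1$, define a vector field $\xi_I$ by
\begin{align*}
    \xi_I\phi = \det\left(x_i\frac{\partial F_1}{\partial x_i}, \dots, x_i\frac{\partial F_{n-m}}{\partial x_i}, x_i\frac{\partial \phi}{\partial x_i}\right)_{i \in I}.
\end{align*}
These fields annihilate every $F_j$. At any point, some $\xi_I$ is non-zero if and only if the gradients of the $F_j$ are independent. For each $p \in S$, choose $(I, l)$ to maximise $|\xi_Ig_l(p)|$. The maximum is positive because of the components $\delta x_i$. After splitting $S$ into at most $2^nh$ parts and renumbering, we may assume that the choice is $(I, 1)$ for all $p \in S$. The field $\eta = \xi_I/(\xi_Ig_1)$ then satisfies
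\begin{align*}
    \eta g_1 = 1 \ \text{ identically}, \qquad |\eta g| \leq 1 \ \text{ on } S.
\end{align*}
Put $U = Q(Q\,\xi_IP_1 - P_1\,\xi_IQ) \in R$, so that $\eta = Q^3\xi_I/U$. Both $g$ and $\eta$ are smooth on the open set $\Omega = \{U \neq 0\}$, which contains $S$. By the quotient rule and induction on $j$, the components of $U^{2j+1}\eta^jg$ lie in $R$ and have degree $O_n((j+1)D)$.

\medskip
\noindent\emph{Step 2: flowing to a wall.}
Let $\Phi = U^{-2} + \sum_i (x_i + x_i^{-1})$, a function on $\Omega$ with compact sublevel sets. By Lemma \ref{sard}, we can choose $M > \max_S \Phi$ and $\lambda \in (1, 2)$ so that each of the equations
\begin{align*}
    \Phi = M, \qquad \eta^jg_l = \mu \quad (0 \leq j \leq L,\ l \in [h],\ \mu \in \Lambda)
\end{align*}
defines a subset of $X \cap \Omega$ lying in an $(m-1)$-manifold of degree $O_n(DL)$. Call these $O(hL^3)$ subsets \emph{walls}.

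Let $p \in S$, and let $\gamma$ be the maximal integral curve of $\eta$ in $\Omega$ with $\gamma(0) = p$. It stays in $X$, because the $F_j$ are constant along it and $\xi_I$ has no zeros in $\Omega$. It also meets a wall at some time in $[0, 3]$. For if it avoids the wall $\Phi = M$ during that time, then it stays in a compact subset of $\Omega$ and so exists on all of $[0, 3]$, and then $g_1(\gamma(t)) = g_1(p) + t$ reaches $\lambda$.

Let $T \in [0, 3]$ be the first time at which $\gamma$ is on a wall, and put $q = \gamma(T)$. Both $|g|$ and $|\eta g|$ are at most $1$ at $p$. Since $\pm\lambda \in \Lambda$, both are at most $2$ on $\gamma([0, T])$.

\medskip
\noindent\emph{Step 3: Taylor expansion at the wall.}
For $\rho \geq 0$, define a map with values in $(\R^h)^L$, of degree $O_n(DL)$, by
\begin{align*}
    G_\rho = \left(g,\ \rho\,\eta g,\ \dots,\ \frac{\rho^{L-1}}{(L-1)!}\,\eta^{L-1}g\right).
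\end{align*}
For $|\tau| \leq 1/2$, the linear map $\pi_\tau(y_0, \dots, y_{L-1}) = y_0 + \tau y_1 + \dots + \tau^{L-1}y_{L-1}$ from $(\R^h)^L$ to $\R^h$ has norm at most $2$. We claim that
\begin{align}
\label{taylor}
    |G_\rho(q)| \leq 2e^{16}, \qquad g(p) = \pi_\tau(G_\rho(q)) + O(2^{-L})
\end{align}
for some $\rho \in \{0, 2^{-L}, 2^{1-L}, \dots, 8\}$ and some $|\tau| \leq 1/2$.

If $T < 2^{-L}$, take $\rho = \tau = 0$ and use $|g(p) - g(q)| \leq 2T$. Otherwise, let $\rho$ be the power of $2$ in $[2T, 4T)$ and let $\tau = -T/\rho$. Lemma \ref{levels} applies to each $g_l \circ \gamma$, and gives $|\eta^jg| \leq 2(4/T)^j$ on $\gamma([0, T])$ for $0 \leq j \leq L$. Hence $|G_\rho(q)| \leq \max_j 2 \cdot 16^j/j! \leq 2e^{16}$. Moreover, $\pi_\tau(G_\rho(q))$ is the Taylor polynomial of degree $L-1$ of $g \circ \gamma$ at $T$, evaluated at $0$. The remainder is at most $2 \cdot 4^L/L! \leq 2e^8 \cdot 2^{-L}$, which proves \eqref{taylor}.

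\medskip
\noindent\emph{Step 4: induction.}
Sort the points $p \in S$ into $O(hL^4)$ classes according to the value of $\rho$ and a wall containing $q$. The points $q$ arising from one class form a finite subset of an $(m-1)$-manifold of degree $O_n(DL)$. Apply the inductive hypothesis to this set and the map $G_\rho/(2e^{16})$, with the same $L$. We obtain $\poly_n(DhL)$ subspaces $H' \subseteq (\R^h)^L$ of dimension at most $L^{m-1}$, such that each $G_\rho(q)$ is within $O_n(2^{-L})$ of one of them.

For each $H'$, let $H \subseteq \R^h$ be the sum of its projections to the $L$ factors. Then $\dim H \leq L^m$, and $H$ contains $\pi_\tau(H')$ for every $\tau$. By \eqref{taylor}, each $g(p)$ is within $O_n(2^{-L})$ of one of the subspaces $H$.
\end{proof}

The numbers $\delta$, $M$ and $\lambda$ were chosen with no quantitative control. This does not affect effectivity or uniformity, because they enter the equations only as coefficients, and \eqref{points} is independent of the coefficients.

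\section{Proofs of Theorems \ref{expansion}, \ref{relations} and \ref{nondegenerate}}
\label{proofs}

We first treat Theorem \ref{nondegenerate}. Let $S$ be the set of solutions counted there. Since $|S| \leq N^n$, we may assume that $N$ is large in terms of $n$. Put
\begin{align*}
    \ell = \lceil \log_2 N \rceil, \qquad d = \ell^n, \qquad L = 3d\ell.
\end{align*}

\begin{lemma}[Lowering the dimension]
\label{descent}
Let $V$ be an algebraic $m$-manifold of degree at most $d$, with $m \geq 1$. Then $S \cap V$ is covered by $\poly_n(\ell)$ algebraic $(m-1)$-manifolds of degree at most $d$.
\end{lemma}
\begin{proof}
Write $V = Z(F_1, \dots, F_{n-m})$. At each point of $V$, some $m$ of the standard basis vectors complete the gradients of the $F_j$ to a basis of $\R^n$. There are at most $2^n$ choices, so by symmetry it suffices to cover the set $S'$ of points of $S \cap V$ at which the first $m$ do so. Let $g$ be the vector of all
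\begin{align*}
    h = \binom{d+m}{m} \geq \frac{d^m}{m!}
\end{align*}
monomials of degree at most $d$ in $(x_1 - \alpha)/N, \dots, (x_m - \alpha)/N$. Note that $N^dg(p) \in \Z^h$ for $p \in S'$.

Each $p \in S'$ has a connected neighbourhood in $V$ on which $|g| \leq 1$ and $|g - g(p)| \leq 2^{-L}$. By Lemma \ref{nonvanishing}, the function $f^2$ takes every sufficiently small positive value on this neighbourhood. As $S'$ is finite, Lemma \ref{sard} gives an $\eps > 0$ such that $V \cap \{f^2 = \eps\}$ meets all these neighbourhoods and lies in an $(m-1)$-manifold of degree at most $d$. Choose a point of this level set in each neighbourhood, and apply Theorem \ref{subspaces} to the chosen points. This divides $S'$ into $\poly_n(\ell)$ classes, in each of which the vectors $g(p)$ are within $\sigma$ of a single subspace $H$, where
\begin{align*}
    \sigma \ll_n 2^{-L} \leq N^{-3d}, \qquad \dim H \leq L^{m-1} \leq \frac{3^nd^m}{\ell} \leq \frac{h}{2}.
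\end{align*}

Take $p_1, \dots, p_h$ in one class, and let $\Delta$ be the determinant with columns $g(p_1), \dots, g(p_h)$. Express the columns in an orthonormal basis of $\R^h$ extending one of $H$. All entries are then at most $\sqrt{h}$ in absolute value, and in at least $h/2$ rows they are at most $\sigma\sqrt{h}$. Since $h \leq (d+1)^n$ and $N$ is large, Hadamard's inequality gives
\begin{align*}
    |N^{dh}\Delta| \leq (h^2N^{2d}\sigma)^{h/2} < 1.
\end{align*}
But $N^{dh}\Delta$ is an integer, so $\Delta = 0$. Thus the vectors $g(p)$ from one class do not span $\R^h$. In other words, some non-zero polynomial $P(x_1, \dots, x_m)$ of degree at most $d$ vanishes on the class.

Let $p$ belong to the class, and let $\nu \geq 1$ be the order of vanishing of $P$ at $p$. Some partial derivative $P^*$ of $P$, of order $\nu-1$, has $P^*(p) = 0$ and $\nabla P^*(p) \neq 0$. This gradient lies in the span of the first $m$ basis vectors, so $p \in Z(F_1, \dots, F_{n-m}, P^*)$. There are at most $h$ possibilities for $P^*$ in each class, and the lemma follows.
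\end{proof}

\begin{proof}[Proof of Theorem \ref{nondegenerate}]
Starting from $V = \R_{>0}^n$, apply Lemma \ref{descent} for $m = n, n-1, \dots, 1$ in turn. This covers $S$ by $\poly_n(\ell)$ algebraic $0$-manifolds of degree at most $d$. Each has $O_n(d^{3n})$ points by \eqref{points}, so $|S| = \poly_n(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
Equation \eqref{relation} is homogeneous, so we may scale the progression to have common difference $1$. Take a solution that is not a permutation, and discard any variables equal to zero. Partition the remaining terms of $\sum_i a_i^c - \sum_j b_j^c = 0$ into minimal non-empty vanishing subsums, which we call blocks. Every block contains some $a_i$ and some $b_j$, so there are at most $r$ blocks. If there were $s$ blocks, then we would have $r = s$ and every block would read $a_i^c - b_j^c = 0$, making the solution a permutation. Hence there are at most $\min(r, s-1) \leq \theta$ blocks.

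There are $O_s(1)$ ways to choose which variables are zero and how the others are partitioned. In each block, fix the value of one variable, in at most $|A|$ ways. By minimality, the other variables of the block form a non-degenerate solution of an equation \eqref{linear} with $n < 2s$ and $w_i = \pm 1$. By Theorem \ref{nondegenerate}, they can be chosen in $O_s((\log N)^{O_s(1)})$ ways. Multiplying over the blocks gives $O_s(|A|^\theta(\log N)^{O_s(1)})$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
The case $k = 1$ is trivial. For $k \geq 2$, take $r = s = k$ in Theorem \ref{relations} and put $C_1 = C_2 + 1$. Then $(\log N)^{C_2} \leq |A|^{1 - 1/C_1}$, so the total number $E$ of solutions to \eqref{relation} satisfies
\begin{align*}
    E \leq k!\,|A|^k + O_k(|A|^{k - 1/C_1}).
\end{align*}
The Cauchy--Schwarz inequality gives $|kA^{[c]}| \geq |A|^{2k}/E \geq (1 - o_k(1))|A|^k/k!$, and \eqref{trivial} is the matching upper bound.
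\end{proof}

Finally, the exponents can be read off from the proof. Each inductive step in Theorem \ref{subspaces} splits the set into $O_n(h^2L^4)$ parts and multiplies $D$ and $h$ by $O_n(L)$. The number of subspaces is therefore $\ll_n D^{3n}h^{2n}L^{O(n^2)}$. So Lemma \ref{descent} produces $\ll_n \ell^{O(n^3)}$ manifolds, the exponent in Theorem \ref{nondegenerate} is $O(n^4)$, and one may take $C_2 = O(s^4)$ and $C_1 = O(k^4)$.

\begin{thebibliography}{HMPY26}

\bibitem[Ax71]{Ax}
J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BCN26]{BCN}
G. Binyamini, O. Carmon and D. Novikov, \emph{Logarithmic--exponential preparation in sharply o-minimal structures}, arXiv:2609.20668.

\bibitem[BNZ24]{BNZ}
G. Binyamini, D. Novikov and B. Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem[BP89]{BP}
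E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[ESS02]{ESS}
J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem[Har25]{Har}
J. Harrison, \emph{Additive relations in irrational powers}, arXiv:2512.04081.

\bibitem[HMPY26]{HMPY}
A. Hisatsuga, R. Miyazaki, C. Pohoata and C. Yang, \emph{Distinct sums and arithmetic means of powers}, arXiv:2612.29376.

\bibitem[Kho80]{Kho80}
A. G. Khovanskii, \emph{On a class of systems of transcendental equations}, Soviet Math. Dokl. \textbf{22} (1980), 762--765.

\bibitem[Kho91]{Kho91}
A. G. Khovanskii, \emph{Fewnomials}, Translations of Mathematical Monographs 88, American Mathematical Society, 1991.

\bibitem[Lan02]{Lan}
S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

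\bibitem[LN26]{LN}
M. Lotz and A. Natarajan, \emph{Khovanskii's B\'ezout-type theorem for Pfaffian functions: a self-contained proof, and applications}, arXiv:2607.29267.

\bibitem[Pil07]{Pil}
J. Pila, \emph{The density of rational points on a Pfaff curve}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 635--645.

\bibitem[PW06]{PW}
J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem[Ros76]{Ros}
M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem[Yom87]{Yom}
Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
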